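# Convergence of the Self Consistent Expansion for the Kardar-Parisi-Zhang equation

Claude

*Autonomous unpublished manuscript*

abstract

The Self Consistent Expansion (SCE) was designed for strongly coupled stochastic field theories, but its convergence has been established only for finitely many oscillators in equilibrium. We prove that it converges for the one-dimensional Kardar-Parisi-Zhang (KPZ) equation, at every coupling, in the continuum and in infinite volume. The expansion is made around the familiar trial frequency proportional to $|q|^{3/2}$, with its amplitude multiplied by $\sqrt n$ at order $n$. The error in the Laplace-transformed structure factor is at most of order $\exp(-cn^{1/4})$ on the line. On a ring it is at most of order $\exp(-cn^{1/2})$, and this includes the decay rate and all real frequencies. We also settle two convergence claims of Schwartz and Katzav for the anharmonic oscillator, one of which turns out to be false.

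**Introduction**

Ordinary perturbation theory does not reach the strong coupling regime of the KPZ equation [1]. Schwartz and Edwards [2] therefore proposed to expand around an adjustable linear system. Their method, and the related optimized expansion of Blum and McKane [3], have been used for KPZ at low orders. To support the method, Schwartz and Katzav [4] examined the static anharmonic oscillator. They observed over three orders that the approximation improves when the trial friction grows with the order.

Remez and Goldstein [5] later proved exponential convergence of the SCE for the partition function of that oscillator, and extended the argument to finitely many coupled oscillators. For the related $\delta$ expansion there are proofs for zero-dimensional integrals [6], for their logarithm [7], and for the quantum oscillator [8]. A constructive variational expansion converges for matrix integrals [9]. To our knowledge, no convergence theorem for the SCE covers a field theory in infinite volume or a time dependent correlation function.

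We prove such a theorem for the KPZ equation in one dimension. The main observation is that the lowest order self consistency equation, with the squared coupling multiplied by $n$, supplies exactly the inequality needed to control the expansion to order $n$. The error bound is explicit and independent of the ultraviolet cutoff and the system size. The exact solution of the stationary problem [10] is not used, and the argument also applies to some non-integrable models in higher dimensions.

Several tools come from earlier work. The Fock space form of the generator, and vertex bounds of the type used below, are known as the graded sector condition [11] and were developed for this equation by Gubinelli and Perkowski [12]. Truncating the resolvent equation by degree is the method of [13,14]. The spectral representation in section A is of the type used in [15], and our partial sums obey the second order Richardson iteration [16]. The new results are the convergence of the SCE itself, the choice of trial frequency that achieves it, and the error bounds.

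Section A treats the oscillator and draws from it a general convergence criterion. Section B contains the main result, Theorem 2. Section C deals with real times and other models.

**A. From the anharmonic oscillator to a convergence criterion**

Consider $\dot\phi=-\gamma\phi-g\phi^3+\eta$ with $\gamma,g>0$, in units where the noise strength is $D_0=1$. The steady state moments satisfy

$$(2k-1)\langle\phi^{2k-2}\rangle-\gamma\langle\phi^{2k}\rangle-g\langle\phi^{2k+2}\rangle=0 .$$

Hence

$$\langle\phi^2\rangle=\cfrac1{\gamma+\cfrac{3g}{\gamma+\cfrac{5g}{\gamma+\cdots}}}=\int\frac{d\mu(y)}{\gamma-iy}. \tag{1}$$

Here $\mu$ is the spectral measure, in the first basis vector, of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{(2m+1)g}$, $m\ge1$. It is even and has unbounded support.

The entries are smaller than those of $\sqrt{2g}\,(a+a^\dagger)$ between the harmonic oscillator states $m$ and $m+1$. This gives $\int y^{2j}d\mu\le(2g)^j(2j+1)!!$, and so

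$$\int e^{\beta y^2/4g}\,d\mu(y)<\infty\qquad(\beta<1). \tag{2}$$

In particular $\mu$ is determined by its moments, and the continued fraction converges to the integral. It converges to $\langle\phi^2\rangle$ because positivity of the moments places that value between consecutive convergents.

The SCE with trial friction $\Gamma>\gamma$ replaces $\gamma$ by $\Gamma-\Lambda^2(\Gamma-\gamma)$ and $g$ by $\Lambda^2g$. One keeps the terms up to $\Lambda^{2n}$ and sets $\Lambda=1$. Put $r^2=1-\gamma/\Gamma$ and $R^2=\Gamma(\Gamma-\gamma)$. The generating function of the Chebyshev polynomials $U_k$ then gives

$$\langle\phi^2\rangle^{(n)}=\int S_n\,d\mu,\qquad S_n(y)=\frac1\Gamma\sum_{j=0}^n(-r^2)^j\,U_{2j}\!\left(\frac y{2R}\right). \tag{3}$$

Two sequences are said to converge in [4]. The sequence $C^n_{2n,1}$ is (3) with $R^2=(n+2)g$. The sequence $C^n_{2,n}$ is (3) with $\Gamma$ a real solution of $\langle\phi^2\rangle^{(n)}=1/\Gamma$.

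**Proposition.** *$C^n_{2n,1}$ converges to $\langle\phi^2\rangle$. No choice of the solutions $\Gamma$ makes $C^n_{2,n}$ converge to $\langle\phi^2\rangle$.*

The first statement is close to the results of [5,7].

*Proof.* For the first sequence $\Gamma=O(\sqrt n)$. If $|y|\le2R$, then $|U_{2j}|\le2j+1$. So $S_n$ differs from $\gamma/(\gamma^2+y^2)$ by at most a power of $n$ times $e^{-n\gamma/\Gamma}$.

If $|y|=2R\cosh\vartheta$, the difference is at most $2(n+1)^2e^{2n\vartheta}/\gamma$. We have $2\vartheta\le1+\vartheta^2\le\cosh^2\vartheta$, and the two equalities never hold together. Thus $\beta_0=\max(2\vartheta/\cosh^2\vartheta)<1$. For $\beta_0<\beta<1$,

$$e^{2n\vartheta}\le e^{\beta y^2/4g}\,e^{-(\beta-\beta_0)n},$$

and (2) proves the first statement.

Convergence of $C^n_{2,n}=1/\Gamma$ would require $\Gamma\to1/\langle\phi^2\rangle>\gamma$. Let $\Gamma$ range over a compact subset of $(\gamma,\Gamma_1]$. For $|y|\le3\Gamma_1$ we have $|S_n|\le C^n$. For larger $|y|$, the inequality $U_{k+1}(x)\ge xU_k(x)$, valid for $x\ge1$, shows that the terms of $S_n$ at least double in modulus. Therefore

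$$(-1)^nS_n\ge\frac1{2\Gamma}\left(\frac y{2\Gamma}\right)^{2n}.$$

Since $\mu$ has unbounded support, $|\langle\phi^2\rangle^{(n)}|\to\infty$ uniformly on the compact set. For large $n$ that set contains no solution. ∎

The example shows that the trial damping has to grow with the order, and that forcing the high order corrections to vanish is the wrong way to fix it. We now replace the Jacobi matrix by a general ladder of levels.

Let $H=H_1\oplus H_2\oplus\cdots$ with finite-dimensional levels, and let $P_N$ project on the first $N$ of them. Let $B>0$ and $W\ge0$ be Hermitian and preserve the levels. Let $V=V_+-V_+^\dagger$, where $V_+$ maps $H_m$ to $H_{m+1}$. We write $\|f\|_B^2=\langle f,Bf\rangle$, and similarly for $W$. For $\xi\in H_1$ and real $\omega$, define

$$E=\langle\xi,B^{-1}\xi\rangle,\qquad F_N=\langle\xi,[P_N(B+i\omega-V)P_N]^{-1}\xi\rangle .$$

The operator $W$ is the trial damping, added at zero order and removed at second order:

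$$Q(\Lambda)=B+i\omega+W-\Lambda V-\Lambda^2W. \tag{4}$$

The formal series of $\langle\xi,Q^{-1}\xi\rangle$ has the form $\sum c_j\delta^j$ with $\delta=\Lambda^2$, since $V$ changes the level by one. The SCE of order $n$ is $F^{(n)}=c_0+\dots+c_n$.

**Theorem 1.** *Let $n,K,\theta\ge1$. Suppose that on the first $n+1$ levels*

$$\theta\,|\langle f',V_+f\rangle|\le\|f'\|_W\|f\|_W\qquad(f\in H_m,\ f'\in H_{m+1},\ m\le n), \tag{5}$$

$$W\le(K-1)B,\qquad 2|\omega|\le\sqrt{\theta^2-1}\;B. \tag{6}$$

*Then for every $N\ge n+1$,*

$$|F^{(n)}-F_N|\le300\,K^3e^{-n/4K}E. \tag{7}$$

*Proof. Step 1: analyticity.* A term of order at most $\Lambda^{2n}$ starts and ends in $H_1$, so it never rises above level $n+1$. We may therefore compute $F^{(n)}$ with $Q$ restricted to these levels.

For a unit vector $v$ in this space, put $b=\|v\|_B^2$, $w=\|v\|_W^2$ and $ih=\langle v,Vv\rangle$. The number $h$ is real, and summing (5) over the levels gives $|h|\le2w/\theta$. We factorize

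$$\langle v,Qv\rangle=(b+w+i\omega)(1-\Lambda z_1)(1-\Lambda z_2),$$

where $z_1,z_2$ solve $(b+w+i\omega)z^2-ihz-w=0$.

We claim that $|z_i|^2\le\rho^2\equiv1-1/(2K)$. Suppose instead that $z=\varrho e^{i\alpha}$ is a root with $\varrho>\rho$. Dividing its equation by $\varrho z$ and separating real and imaginary parts gives

$$(b+w-w\varrho^{-2})\cos\alpha=\omega\sin\alpha,\qquad (b+w+w\varrho^{-2})\sin\alpha+\omega\cos\alpha=h/\varrho .$$

Since $w\le(K-1)b$ and $\varrho^{-2}-1<1/(2K-1)$, the first bracket exceeds $b/2$. The first equation and (6) then imply $|\sin\alpha|\ge1/\theta$ and $\omega\cos\alpha\sin\alpha\ge0$. The second equation now yields

$$|h|>w(\varrho+1/\varrho)/\theta\ge2w/\theta,$$

a contradiction.

It follows that $|\langle v,Qv\rangle|\ge(1-\rho|\Lambda|)^2\|v\|_B^2$ for all $v$ when $\rho|\Lambda|<1$. So $Q$ is invertible there, and taking $v=Q^{-1}\xi$ gives

$$|\langle\xi,Q^{-1}\xi\rangle|\le E/(1-\rho|\Lambda|)^2 .$$

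*Step 2: the Taylor remainder.* On the circle $|\delta|=4K/(4K-1)$ this bound is at most $4(4K-1)^2E$. The value of the restricted function at $\delta=1$ is $F_{n+1}$. Cauchy's inequalities therefore give

$$|F^{(n)}-F_{n+1}|\le4(4K-1)^3\left(1-\frac1{4K}\right)^nE\le256K^3e^{-n/4K}E. \tag{8}$$

*Step 3: the higher levels.* Let $\psi=\sum_{m\le N}\psi_m$ solve $P_N(B+i\omega-V)\psi=\xi$, with $N\ge n$. Put $T_m=\sum_{j\ge m}\|\psi_j\|_B^2$. Pairing the equation with $\psi$ gives $T_1\le E$. Now pair it with $\sum_{j\ge m}\psi_j$, for $2\le m\le n+1$. Antisymmetry of $V$, together with (5) and (6), gives

$$T_m=\operatorname{Re}\langle\psi_m,V_+\psi_{m-1}\rangle\le K\|\psi_m\|_B\|\psi_{m-1}\|_B\le\tfrac K2(T_{m-1}-T_{m+1}).$$

Since $T_{m+1}\le T_m$, we get $T_{m+1}\le T_{m-1}/(1+2/K)\le e^{-1/K}T_{m-1}$. Hence

$$T_n\le3Ee^{-n/2K}. \tag{9}$$

The same bound holds for the solution $\zeta$ of the adjoint equation $P_n(B-i\omega+V)\zeta=\xi$ on the first $n$ levels. For $N>n$,

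$$F_n=\langle\zeta,\xi\rangle=\langle\zeta,(B+i\omega-V)\psi\rangle=F_N+\langle V_+\zeta_n,\psi_{n+1}\rangle .$$

So $|F_N-F_n|\le3KEe^{-n/2K}$. Applying this to $N$ and to $n+1$, and adding (8), proves (7). ∎

**B. The Kardar-Parisi-Zhang equation**

We turn to

$$\partial_t\phi=\nu\,\partial_x^2\phi+\frac\lambda2(\partial_x\phi)^2+\eta,\qquad\langle\eta(x,t)\eta(x',t')\rangle=2D_0\,\delta(x-x')\delta(t-t'). \tag{10}$$

At first we work on a ring of length $L$ and keep only the modes $0<|k|\le k_{\max}$. Set $\chi=D_0/\nu$ and $\partial_x\phi=\sqrt{\chi/L}\sum u_ke^{ikx}$. The backward Fokker-Planck operator is

$$\mathcal L=\sum_k\nu k^2(\partial_k\partial_{-k}-u_k\partial_k)+\frac{i\lambda}2\sqrt{\frac\chi L}\sum_{l+j=k}k\,u_lu_j\,\partial_k,\qquad\partial_k=\frac\partial{\partial u_k}. \tag{11}$$

The nonlinear drift conserves $\sum|u_k|^2$ and phase space volume. Solutions therefore exist for all times, and the Gaussian measure with $\langle u_ku_{-k}\rangle=1$ is stationary. We want

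$$C(q,t)=\langle u_{-q}(0)u_q(t)\rangle,\qquad F(q,s)=\int_0^\infty e^{-st}C(q,t)\,dt,\qquad s=\sigma+i\omega .$$

The function $C$ is the time dependent structure factor divided by its static value $\chi/q^2$. The decay rate defined in [4] is $\omega_q=1/F(q,0)$.

In $L^2$ of the Gaussian measure, $a_k=\partial_k$ and $a_k^\dagger=u_k-\partial_{-k}$ are boson operators. Let $H_m$ be the space of $m$ quanta, and write $[p]=\sum_kp_ka_k^\dagger a_k$. Substituting $u_k=a_k^\dagger+a_{-k}$ in (11) gives

$$\mathcal L=-S+V_+-V_+^\dagger,\qquad S=[\nu k^2],\qquad V_+=\frac{i\lambda}2\sqrt{\frac\chi L}\sum_{l+j=k}k\,a_l^\dagger a_j^\dagger a_k. \tag{12}$$

Indeed, the term with three annihilators vanishes on symmetrization, because its momenta add up to zero. The terms with two annihilators symmetrize to $-V_+^\dagger$.

For the zero order system of the SCE we choose

$$\hat\omega_k=\nu k^2+A|k|^{3/2},\qquad\hat D_k=\chi\hat\omega_k/k^2. \tag{13}$$

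The second choice makes the static structure factor exact at every order. As in eq. (34) of [4], the nonlinearity counts as first order, and the differences $\nu k^2-\hat\omega_k$ and $D_0-\hat D_k$ count as second order. The resulting expansion of $F$ is exactly (4), with

$$B=\sigma+S,\qquad W=[A|k|^{3/2}],\qquad\xi=u_q .$$

We denote by $F^{(n)}$ and $\Omega^{(n)}$ the expansions of $F$ and $1/F$ through order $\Lambda^{2n}$.

At the lowest order, $\Omega^{(1)}=\nu q^2+\Sigma_q[\hat\omega]$ for $s=0$, where

$$\Sigma_k[p]=\frac{\lambda^2\chi k^2}{2L}\sum_{l+j=k}\frac1{p_l+p_j}. \tag{14}$$

The usual self consistency condition is $\Omega^{(1)}=\hat\omega_q$. For an infinite system and small $q$ it is solved by $A=A_1$, where

$$A_1^2=\frac{\lambda^2\chi}{4\pi}\int_{-\infty}^\infty\frac{dx}{|x|^{3/2}+|1-x|^{3/2}}. \tag{15}$$

The corresponding crossover scales are $\sigma_*=A_1^4/\nu^3$ and $L_*=2\pi\nu^2/A_1^2$. At order $n$ we use the same solution with $\lambda^2$ replaced by $n\lambda^2$.

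**Theorem 2.** *Let $\lambda\ne0$, $\sigma\ge0$ and $n\ge1$. Take any $\theta\ge1$ with*

$$\theta^2\ge1+\frac{4\omega^2}{(\sigma+4\pi^2\nu/L^2)^2},$$

*so that $\theta=1$ is allowed for real $s$. Put*

$$A=\theta\sqrt n\,A_1,\qquad K=1+\theta\min\left\{(n+1)^{3/4}\Big(\frac{\sigma_*}\sigma\Big)^{1/4},\ \Big(\frac{nL}{L_*}\Big)^{1/2}\right\}. \tag{16}$$

*Then for all $q$, $L$ and $k_{\max}$,*

$$|F^{(n)}-F|\le\frac{300\,K^3e^{-n/4K}}{\sigma+\nu q^2}, \tag{17}$$

*and for $n\ge2$,*

$$|\Omega^{(n)}-1/F|\le300\,K^5e^{-(n-1)/4K}(\sigma+\nu q^2). \tag{18}$$

*These quantities have limits as $k_{\max}\to\infty$. If $\sigma>0$ and $\theta^2\ge1+4\omega^2/\sigma^2$, they also have limits as $L\to\infty$. The bounds hold in both limits.*

*Proof. Step 1: the one-loop self energy controls the vertex.* For any positive weights $p_k$, and $f\in H_m$, $f'\in H_{m+1}$, we claim

$$|\langle f',V_+f\rangle|^2\le m\,\langle f',[p]f'\rangle\,\langle f,[\Sigma[p]]f\rangle. \tag{19}$$

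By (12), the left side is at most

$$\frac{\lambda^2\chi}{4L}\Big(\sum_k|k|\,\|a_kf\|\sum_{l+j=k}\|a_la_jf'\|\Big)^2.$$

The Cauchy-Schwarz inequality bounds this by

$$\frac{\lambda^2\chi}{4L}\Big(\sum_kk^2\|a_kf\|^2\sum_{l+j=k}\frac1{p_l+p_j}\Big)\Big(\sum_{l,j}(p_l+p_j)\|a_la_jf'\|^2\Big).$$

The last bracket equals $2m\langle f',[p]f'\rangle$, which proves (19).

*Step 2: the hypotheses of Theorem 1.* The function $1/(|l|^{3/2}+|k-l|^{3/2})$ is unimodal in $l$, with maximum $\sqrt2\,|k|^{-3/2}$. Its sum over $l\in(2\pi/L)\mathbb Z$ is therefore at most $L/2\pi$ times its integral, plus this maximum. The terms $l=0$ and $l=k$ are absent from (14). Together they equal $2|k|^{-3/2}$, which exceeds the maximum. Thus, for $p_k=A|k|^{3/2}$ and every $L$ and $k_{\max}$,

$$\Sigma_k[p]\le\frac{A_1^2}{A}|k|^{3/2}=\frac{p_k}{n\theta^2}.$$

With (19), this is (5).

Next put $\epsilon=\sigma/(n+1)$. We have the two bounds

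$$|k|^{3/2}\le\nu^{-3/4}\epsilon^{-1/4}(\nu k^2+\epsilon),\qquad|k|^{3/2}\le(L/2\pi)^{1/2}k^2 .$$

Summing either one over at most $n+1$ quanta gives $W\le(K-1)B$. The condition on $\omega$ in (6) follows from $B\ge\sigma+4\pi^2\nu/L^2$. So (7) holds, with $E=1/(\sigma+\nu q^2)$.

*Step 3: $F_N$ tends to $F$.* Fix $L$ and $k_{\max}$, and first let $\sigma>0$. Let $\mathcal R=\int_0^\infty e^{-st}e^{t\mathcal L}dt$, so that $F=\langle\xi,\mathcal R\xi\rangle$. Stationarity gives $\|\mathcal R\|\le1/\sigma$.

The solution $\psi$ on $N$ levels is a polynomial and satisfies $(s-\mathcal L)\psi=\xi-V_+\psi_N$. By Itô's formula,

$$\psi=\mathcal R\xi-\mathcal RV_+\psi_N .$$

Apply (9) with $n=N$, for which $K=O(\sqrt N)$. On level $N+1$ we have $B=O(N)$, so $\|V_+\psi_N\|$ is at most a power of $N$ times $e^{-c\sqrt N}$. Hence $\psi\to\mathcal R\xi$ and $F_N\to F$.

The same argument works with any polynomial of mean zero in place of $\xi$, if the recursion for $T_m$ is started above its degree. It gives $\|\mathcal R\|\le1/(s+4\pi^2\nu/L^2)$ on functions of mean zero, for $s>0$. By the Hille-Yosida theorem, $e^{t\mathcal L}$ decays exponentially on these functions. So $\mathcal R$ is bounded there at $\sigma=0$ as well, and again $F_N\to F$. This proves (17).

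*Step 4: the decay rate.* Momentum is conserved, and $\xi$ is the only state in $H_1$ with momentum $q$. Eliminating the higher levels gives

$$\frac1{\langle\xi,Q^{-1}\xi\rangle}=s+\nu q^2+(1-\delta)A|q|^{3/2}+\delta\,\langle V_+\xi,Q_{\ge2}^{-1}V_+\xi\rangle, \tag{20}$$

where $Q_{\ge2}$ is the restriction of $Q$ to $H_2\oplus H_3\oplus\cdots$. Apply Theorem 1 to this ladder at order $n-1$, with the vector $V_+\xi$. By (5) and (6), the corresponding $E$ is at most $K^2(\sigma+\nu q^2)$. Letting $N\to\infty$ gives (18).

*Step 5: the limits.* The proof of (19) applies to any subset of the triads in $V_+$. Take $p_k=\nu k^2$ and the triads with a leg larger than some $k_0\ge4\pi/L$. In each of them $\max(|l|,|j|)>k_0/2$, so their contribution to (14) is $O(k^2/k_0)$, uniformly in $L$ and $k_{\max}$.

Deleting these triads therefore changes $B^{-1/2}VB^{-1/2}$ by $O(k_0^{-1/2})$ on the first $n+1$ levels. The other factors in $F^{(n)}$ and $\Omega^{(n)}$ are uniformly bounded, since $W\le(K-1)B$ and $|B+i\omega+W|\ge B$. So at fixed $n$ both approximants change by $O(k_0^{-1/2})$, and both converge as $k_{\max}\to\infty$.

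At fixed $k_0$ and $\sigma>0$, each approximant is a finite combination of Riemann sums of bounded, piecewise continuous functions of the loop momenta. These converge as $L\to\infty$ with $q$ tending to a nonzero value. The bounds (17) and (18) are uniform and tend to zero with $n$. Hence $F$ and $1/F$ converge too, and the bounds pass to the limit. ∎

On the ring, the stationary mode truncations converge in law to the energy solution of the stochastic Burgers equation [17]. This solution is unique and is the slope of the Cole-Hopf solution of (10) [18]. Our limit $k_{\max}\to\infty$ is thus the structure factor of the continuum KPZ equation. By the structure factor on the line we mean its thermodynamic limit.

For large $n$ and real $s$, the exponential factor in (17) behaves as

$$\exp\left[-\tfrac14(ns/\sigma_*)^{1/4}\right]\ \text{ on the line},\qquad\exp\left[-\tfrac14(nL_*/L)^{1/2}\right]\ \text{ on the ring}.$$

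In particular, $\Omega^{(n)}$ at $s=0$ converges to the exact decay rate $\omega_q$ on a ring of any size.

The bound reaches the strong coupling regime. On the line, take $n$ of order $(\sigma_*/s)^{1+\varepsilon}$ with any $\varepsilon>0$. The error in the dimensionless function $sF$ then vanishes as $s\to0$, uniformly in $q$.

The ordinary series diverges in this regime. For $W=0$ and real $s$, the numbers $(-1)^jc_j$ are the even moments of the Hermitian operator $iB^{-1/2}VB^{-1/2}$ in the vector $B^{-1/2}\xi$. Jensen's inequality gives $|c_j|\ge c_0|c_1/c_0|^j$, and on the line

$$\left|\frac{c_1}{c_0}\right|=\frac{\lambda^2\chi q^2}{4(s+\nu q^2)\sqrt{2\nu s+\nu^2q^2}} .$$

For $s\propto|q|^{3/2}$ this ratio grows like $|q|^{-1/4}$ as $q\to0$.

**C. The time dependent structure factor and other models**

On a ring, Theorem 2 applies at $s=i\omega$. The SCE therefore converges at every real frequency to the dynamic structure factor $(2\chi/q^2)\operatorname{Re}F(q,i\omega)$.

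We can also recover $C(q,t)$. It is continuous and positive definite, with $C(q,0)=1$. These properties survive the limits of Theorem 2. Indeed, by (20) at $\delta=1$, the quantity $|1/F-s-\nu q^2|$ is at most $\langle V_+\xi,B^{-1}V_+\xi\rangle\le\lambda^2\chi q^2/(4\sqrt{\nu\sigma})$. So $sF\to1$ uniformly as $s\to+\infty$, and no spectral weight escapes to infinity. Fourier inversion gives, for $t\ge0$,

$$e^{-\sigma t}C(q,t)=\frac1\pi\int e^{i\omega t}\operatorname{Re}F(q,\sigma+i\omega)\,d\omega, \tag{21}$$

where $\operatorname{Re}F$ is nonnegative and integrable.

Define $C^{(n)}$ by replacing $F$ with $F^{(n)}$ in (21) and integrating only over $|\omega|\le n^{1/8}$. A common $\theta=O(n^{1/8})$ serves for all these frequencies, so $K=O(n^{7/8})$. The error on this interval is at most a power of $n$ times $\exp(-cn^{1/8})$. The omitted part is the tail of a convergent integral. Therefore

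$$\sup_{t\ge0}\,e^{-\sigma t}\,|C^{(n)}(q,t)-C(q,t)|\to0. \tag{22}$$

This holds for any $\sigma>0$ on the line, and with $\sigma=0$ on a ring.

The same proof applies in $d$ dimensions at fixed $k_{\max}$. Replace the nonlinear drift of $u_k$ by $\frac12L^{-d/2}\sum_{l+j=k}\tau(l,j)u_lu_j$. We assume that $\tau$ is symmetric and satisfies

$$\tau(-l,-j)=\overline{\tau(l,j)},\qquad\tau(l,j)+\tau(j,-k)+\tau(-k,l)=0,\qquad|\tau(l,j)|\le\bar\lambda|k|\qquad(k=l+j).$$

This class contains driven diffusive systems [19], where $\tau$ is proportional to $ik_1$. It also contains the anisotropic KPZ equation [20] with nonlinearity $(\partial_1\phi)^2-(\partial_2\phi)^2$, where $\tau\propto|k|(l_1j_1-l_2j_2)/(|l||j|)$.

The first two conditions give the decomposition (12). The third gives (19), with $\lambda^2\chi/L$ replaced by $\bar\lambda^2/L^d$ in (14). Choose $\hat\omega_k=\nu k^2+p_k$ with

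$$p_k=\kappa(\nu k^2+\epsilon),\qquad\kappa^2=\frac{n\theta^2\bar\lambda^2}{4\nu L^d}\sum_l\frac1{\nu l^2+\epsilon},\qquad\epsilon=\frac\sigma{n+1}.$$

The inequality $4/(p_l+p_j)\le1/p_l+1/p_j$ gives $n\theta^2\Sigma_k[p]\le p_k$. Hence (17) and (18) hold with $K=1+\kappa$. Uniformly in $L$, we have $K=O(\sqrt{n\log n})$ for $d=2$ and $\sigma>0$. For $d\ge3$ we have $K=O(\sqrt n)$, and this includes $s=0$.

Our argument relies on the Gaussian steady state, so it does not cover the isotropic KPZ equation in $d\ge2$. On the infinite line it requires $\operatorname{Re}s>0$, and the order needed grows as $s\to0$. We have not shown that the rates are optimal. Whether a fixed order is uniformly accurate throughout the scaling regime remains open.
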